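\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\zl}{\lambda}
\newcommand{\up}{\mathrm{up}}
\newcommand{\dn}{\mathrm{dn}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\title{A Short Derivation of the Inverse Scattering Transform and of the Soliton Formula for the Heisenberg Ferromagnet Equation}
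\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The scattering theory and the closed-form soliton formula of Demontis, Lombardo, Sommacal, van der Mee and Vargiu for the continuous Heisenberg ferromagnet are given a short, self-contained proof. Differentiating the spectral problem once produces a Volterra equation whose kernel is bounded in the spectral parameter. Its Neumann series yields the triangular representation, the high-energy limits and the reconstruction formula together, with no gauge transformation. The soliton formula is recognized as the action of a matrix commutator on a two-dimensional quotient space, and is then verified in a few lines. Poles of all orders are treated at once, and two hypotheses of the original work are removed.
\end{abstract}

\section{Introduction}

Localized spin excitations in ferromagnets have a long theoretical history \cite{KIK}, and have been observed at the nanometer scale in the form of magnetic droplets \cite{Moh}. Their basic integrable model is the isotropic spin chain, in which the magnetization $\bm(x,t)\in\mathbb S^2$ obeys
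\begin{equation}\label{HF}
\bm_t=\bm\wedge\bm_{xx},\qquad \bm\to\be_3\quad\text{as }x\to\pm\infty .
\end{equation}
Put $M=\bm\cdot\bs$, where $\bs=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. Then $M^\dagger=M$, $M^2=I$ and $MM_x=i(\bm\wedge\bm_x)\cdot\bs$, so the equation takes the form
\begin{equation}\label{HFM}
M_t=-i(MM_x)_x .
\end{equation}
This is the compatibility condition of the Lax pair
\begin{equation}\label{Lax}
V_x=i\zl MV,\qquad V_t=(2i\zl^2M+\zl MM_x)V .
\end{equation}

Takhtajan \cite{T} integrated \eqref{HF} by the inverse scattering transform, and Zakharov and Takhtajan \cite{ZT} showed that it is gauge equivalent to the nonlinear Schr\"odinger equation. Since $\zl$ multiplies the potential in \eqref{Lax}, the behaviour for large $\zl$ is usually studied after a change of gauge \cite{FT,BGL,ZGX}. In this way Bian, Guo and Ling \cite{BGL} treated potentials with an integrable derivative, and they obtained multipole solitons by a generalized Darboux transformation.

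Demontis, Lombardo, Sommacal, van der Mee and Vargiu \cite{DLSMV} worked with \eqref{Lax} directly. Their main result has two parts. The first is a scattering theory: a triangular representation with no factor $\zl$, the limits as $\zl\to\infty$, the Marchenko equation and the reconstruction of $\bm$ (Theorems 2.5 and 2.8 and Proposition 2.9 there). The second is one formula, in terms of a matrix triplet, for all reflectionless solutions. We prove both parts, in Theorems \ref{th:Jost}, \ref{th:coef}, \ref{th:Mar} and \ref{th:main}, under the following hypothesis.

\begin{assumption}\label{HP}
The map $\bm:\R\to\mathbb S^2$ is locally absolutely continuous, $\bm'\in L^1(\R)$, and $\bm(\pm\infty)=\be_3$.
\end{assumption}

The further conditions $m_3>-1$ and $\bm-\be_3\in L^1(\R)$ of \cite{DLSMV} are not needed.

The proof rests on two observations. First, because $M^2=I$, every solution of $\psi'=i\zl M\psi$ satisfies
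\begin{equation}\label{Sch}
-\psi''+i\zl M'\psi=\zl^2\psi .
\end{equation}
The factor $\zl$ in this Schr\"odinger potential cancels the factor $1/\zl$ in the Green function. The resulting Volterra equation replaces the change of gauge. It also replaces the integration by parts, the integral equations for the kernels and the approximation argument of \cite{DLSMV}. Second, the soliton formula is induced by a commutator $\Gamma^{-1}J^{-1}\Gamma J$, where $J$ is constant and $\Gamma$ solves two linear equations. Checking \eqref{HFM} then requires no Darboux transformation and no auxiliary nonlinear equation.

Several ingredients are borrowed. The Volterra equation for a Schr\"odinger operator is classical \cite{DT}. Demontis and van der Mee \cite{DM} applied it to the square of the AKNS operator; we have not found it applied to \eqref{Sch}. Subsections \ref{sub:Mar} and \ref{sub:time} follow the standard arguments (cf.\ \cite{FT}). Matrix triplets, and the use of positivity to invert $\Gamma$, come from \cite{ADM}. Solving a nonlinear equation by large matrices and then projecting is Marchenko's method \cite{Mar}, see also \cite{EGR}, and the computation in Subsection \ref{sub:sol} is an instance of it. The closest explicit constructions are the Sylvester-equation formula of Dimakis and M\"uller-Hoissen \cite{DMH} for the Heisenberg hierarchy, obtained through a Miura transformation, and Sakhnovich's transfer matrix functions \cite{Sak}, of which $G_\zl$ below is an example.

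Section \ref{sec:2} contains the scattering theory. Section \ref{sec:3} proves the soliton formula; the proof that it solves \eqref{HF} is independent of Section \ref{sec:2}. Section \ref{sec:4} describes the simplest classes of solutions.

\section{Direct and inverse scattering theory}\label{sec:2}

Assumption \ref{HP} is in force throughout this section, and time is suppressed until Subsection \ref{sub:time}. An asterisk denotes complex conjugation, and $u_1,u_2$ is the standard basis of $\C^2$. For $v\in\C^2$ let $v^\perp=(-v_2^*,v_1^*)^T$. Then $(Mv)^\perp=-Mv^\perp$, and the matrix $(v\ \ v^\perp)$ lies in $SU(2)$ when $|v|=1$.

The Wiener algebra $\CW$ consists of the functions $c+\int_\R k(s)e^{i\zl s}ds$ with $k\in L^1(\R)$, normed by $|c|+\|k\|_1$. We call $c$ the constant term and $k$ the density, and we also allow values in $\C^2$. The subalgebra $\CW_+$ is defined by $k=0$ on $s<0$. We use three classical facts.
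\begin{itemize}
\item[(W1)] An element of $\CW_+$ is analytic in $\C^+$, continuous and bounded in $\overline{\C^+}$, and tends to $c$ as $\zl\to\infty$ there (Riemann--Lebesgue).
\item[(W2)] An element of $\CW$ with $c\ne0$ and no real zero is invertible in $\CW$ (Wiener).
\item[(W3)] An element of $\CW$ that extends continuously to a bounded analytic function in $\C^+$ lies in $\CW_+$. (Its part $\int_{-\infty}^0$ is then entire, bounded and zero at infinity.)
\end{itemize}

\subsection{Jost solutions}

For $\zl\in\overline{\C^+}$, the Jost solutions $\psi,\phi$ of $V'=i\zl MV$ are specified by
\[
e^{-i\zl x}\psi\to u_1\quad(x\to+\infty),\qquad e^{i\zl x}\phi\to u_2\quad(x\to-\infty).
\]
They are unique. Indeed, the determinant of two candidates is constant and tends to zero, so they are proportional, and hence equal. For $\zl\in\overline{\C^-}$ two more solutions are $\overline\psi(x,\zl)=\psi(x,\zl^*)^\perp$ and $\overline\phi(x,\zl)=-\phi(x,\zl^*)^\perp$. For real $\zl$ the Jost matrices are $\Psi=(\psi\ \ \overline\psi)$ and $\Phi=(\overline\phi\ \ \phi)$.

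\begin{theorem}\label{th:Jost}
The Jost solutions exist, and
\begin{align*}
\Psi(x,\zl)&=H^\up(x)e^{i\zl x\sigma_3}+\int_x^\infty K^\up(x,y)e^{i\zl y\sigma_3}\,dy,\\
\Phi(x,\zl)&=H^\dn(x)e^{i\zl x\sigma_3}+\int_{-\infty}^x K^\dn(x,y)e^{i\zl y\sigma_3}\,dy .
\end{align*}
For every $x$ the two kernels have $L^1$ norm at most $e^{\|\bm'\|_1}-1$. The matrices $H^\up,H^\dn$ lie in $SU(2)$, tend to $I$ at $+\infty$ and $-\infty$ respectively, and both satisfy
\begin{equation}\label{MH}
M=H\sigma_3H^{-1}.
\end{equation}
The functions $e^{-i\zl x}\psi$ and $e^{i\zl x}\phi$ belong to $\CW_+$. Thus they are analytic in $\C^+$, continuous in $\overline{\C^+}$, and tend to $H^\up u_1$ and $H^\dn u_2$ as $\zl\to\infty$ there. The same holds in $\overline{\C^-}$ for $e^{i\zl x}\overline\psi$ and $e^{-i\zl x}\overline\phi$, with limits $H^\up u_2$ and $H^\dn u_1$.
\end{theorem}

\begin{proof}
Guided by \eqref{Sch}, we look for $f=e^{-i\zl x}\psi$ as the solution of
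\begin{equation}\label{Vol}
f(x)=u_1+\frac12\int_x^\infty\big(e^{2i\zl(\xi-x)}-1\big)M'(\xi)f(\xi)\,d\xi .
\end{equation}
Let $f$ be any bounded continuous map from $\R$ to $\CW_+$, with constant term $h(x)$, and put
\[
r(x)=\int_x^\infty e^{2i\zl(\xi-x)}M'(\xi)f(\xi)\,d\xi .
\]
The contribution of $h$ to $r$ has density $\frac12(M'h)(x+s/2)$, $s>0$. On the rest of $f$, the exponential acts by shifting the density to the right. So $r$ is a continuous map into $\CW_+$ \emph{with zero constant term}, and $\|r(x)\|\le\int_x^\infty|\bm'|\,\|f\|$. The integral term in \eqref{Vol} obeys the same bound. Hence, with $\mu(x)=\int_x^\infty|\bm'|$, the $n$th term of the Neumann series has norm at most $\mu(x)^n/n!$. This gives a solution
\[
f(x)=h(x)+\int_0^\infty k(x,x+s)e^{i\zl s}\,ds,\qquad \|f(x)-u_1\|\le e^{\mu(x)}-1 .
\]

Now fix $\zl\in\overline{\C^+}$. Differentiation gives $r'=-M'f-2i\zl r$ and $f'=-i\zl r$. Since $(M+I)(M-I)=0$, the vector $w=r+(M-I)f$ satisfies
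\[
w'=-i\zl(M+I)w,\qquad (|w|^2)'=2\,\mathrm{Im}\zl\;w^\dagger(M+I)w\ge0 .
\]
As $w(+\infty)=0$, it follows that $w=0$, that is,
\begin{equation}\label{key}
r=(I-M)f .
\end{equation}
Therefore $f'=i\zl(M-I)f$, and $\psi=e^{i\zl x}f$ is the Jost solution. The constant term of \eqref{key} reads $Mh=h$, whence $Mh^\perp=-h^\perp$. For real $\zl$ the length of $f$ does not depend on $x$, so it equals $1$; letting $\zl\to\infty$ gives $|h|=1$. All claims about $\Psi$ follow, with $H^\up=(h\ \ h^\perp)$ and $K^\up=(k\ \ k^\perp)$.

Finally, $\Phi(x,\zl)=\sigma_1\widetilde\Psi(-x,\zl)\sigma_1$, where $\widetilde\Psi$ belongs to the reflected potential $-\sigma_1M(-x)\sigma_1$, which also satisfies Assumption \ref{HP}. This gives the claims about $\Phi$.
\end{proof}

\subsection{Scattering data}

For real $\zl$ both Jost matrices lie in $SU(2)$ and solve the same system. So
\begin{equation}\label{trans}
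\Psi=\Phi\begin{pmatrix}\tau&-\varrho\\ \varrho^*&\tau^*\end{pmatrix},\qquad
\phi=\varrho\,\psi+\tau\,\overline\psi,\qquad |\tau|^2+|\varrho|^2=1,
\end{equation}
with $\tau,\varrho$ independent of $x$.

\begin{theorem}\label{th:coef}
We have $\tau\in\CW_+$ and $\varrho\in\CW$. As $\zl\to\infty$ in $\overline{\C^+}$, $\tau$ tends to a number of modulus one, and $\varrho\to0$ as $\zl\to\pm\infty$.
\end{theorem}

\begin{proof}
Evaluate $\tau=\det(\psi\ \ \phi)$ and $\varrho=\det(\phi\ \ \overline\psi)$ at $x=0$, and use Theorem \ref{th:Jost}. The limit of $\tau$ is the determinant of $H^\up u_1$ and $H^\dn u_2$. By \eqref{MH} these are unit eigenvectors of $M$ for $+1$ and $-1$, so the determinant has modulus one. The last claim follows from \eqref{trans}.
\end{proof}

As in \cite{DLSMV}, we now assume that there are no spectral singularities, i.e.\ that $\tau$ has no real zero. By (W2) the reflection coefficient has the form
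\[
R(\zl)=\frac{\varrho(\zl)}{\tau(\zl)}=\int_\R\hat R(s)e^{-i\zl s}\,ds,\qquad \hat R\in L^1(\R).
\]
Moreover, $\tau$ has finitely many zeros $ia_j$ in $\C^+$, of multiplicities $n_j$.

Near $ia_j$ there is an analytic function $b_j(\zl)$ such that
\begin{equation}\label{bj}
\frac{\phi(x,\zl)-b_j(\zl)\psi(x,\zl)}{\tau(\zl)}\quad\text{is analytic at $ia_j$ for every }x.
\end{equation}
To see this, complete $\psi(0,\zl)$ near $ia_j$ to a basis by a constant vector $v$, and write $\phi(0,\zl)=b_j\psi(0,\zl)+\beta v$. Then $\tau=\beta\det(\psi(0,\zl)\ \ v)$, which proves \eqref{bj} at $x=0$. The differential equation, whose fundamental matrix is entire in $\zl$, carries it to every $x$.

Property \eqref{bj} determines $b_j$ up to an analytic multiple of $\tau$. So we may define the Marchenko kernel, and with it the norming constants $c_{jk}$, by $\Omega=\hat R+\Omega_d$ and
\begin{equation}\label{Od}
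\Omega_d(s)=-i\sum_j\Res_{z=ia_j}\frac{b_j(z)e^{izs}}{\tau(z)}
=\sum_j\sum_{k=0}^{n_j-1}c_{jk}\frac{s^k}{k!}e^{-a_js}.
\end{equation}
At a simple zero this means $\phi(x,ia_j)/\tau'(ia_j)=ic_{j0}\,\psi(x,ia_j)$, the convention of \cite{DLSMV}.

\subsection{Marchenko equations}\label{sub:Mar}

Write $H=H^\up$ and $K=K^\up$, and let $\bO=\begin{pmatrix}0&\Omega\\-\Omega^*&0\end{pmatrix}$.

\begin{theorem}\label{th:Mar}
Suppose that there are no spectral singularities. For every $x$ and almost every $y>x$,
\begin{equation}\label{MarK}
K(x,y)+H(x)\bO(x+y)+\int_x^\infty K(x,\xi)\bO(\xi+y)\,d\xi=0 .
\end{equation}
The function $L=H^{-1}K$ is the only solution in $L^1(x,\infty)$ of
\begin{equation}\label{MarL}
L(x,y)+\bO(x+y)+\int_x^\infty L(x,\xi)\bO(\xi+y)\,d\xi=0,
\end{equation}
and the potential is recovered from it by
\begin{equation}\label{rec}
M=(I+\tilde L)^\dagger\sigma_3(I+\tilde L),\qquad \tilde L(x)=\int_x^\infty L(x,y)\,dy .
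\end{equation}
\end{theorem}

\begin{proof}
Fix $x$. By \eqref{Od}, the function
\[
d(\zl)=\int_0^\infty\Omega_d(2x+s)e^{-i\zl s}\,ds=-\sum_j\Res_{z=ia_j}\frac{e^{2izx}b_j(z)}{\tau(z)(\zl-z)}
\]
is minus the sum of the principal parts of the functions $e^{2i\zl x}b_j/\tau$ at the points $ia_j$. For real $\zl$, \eqref{trans} gives
\[
f^\perp+(Re^{2i\zl x}+d)f=e^{i\zl x}\phi/\tau+d\,f .
\]
The left side lies in $\CW$. By \eqref{bj} the right side has no poles in $\C^+$, and it is bounded there. By (W3), the coefficient of $e^{-i\zl s}$ on the left vanishes for almost every $s>0$. With $y=x+s$ this says
\[
k(x,y)^\perp+\Omega(x+y)h(x)+\int_x^\infty\Omega(\xi+y)k(x,\xi)\,d\xi=0 ,
\]
which is the second column of \eqref{MarK}. Applying $\perp$ gives the first column, and multiplying by $H^{-1}$ gives \eqref{MarL}. At $\zl=0$, \eqref{Vol} yields $\Psi=I$. Thus $I+\tilde L=H^{-1}$, and \eqref{rec} is \eqref{MH}.

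For uniqueness, let $\mathcal K$ be the integral operator in \eqref{MarL}, acting on row vectors, and let $\ell\in L^1$ satisfy $\ell+\mathcal K\ell=0$. On $(2x,\infty)$ split $\Omega=\Omega_1+\Omega_2$ with $\|\Omega_1\|_1<1$ and $\Omega_2\in L^1\cap L^2$. By Young's inequality, $\mathcal K_2\ell\in L^1\cap L^2$, and $\mathcal K_1$ has norm less than one on both $L^1$ and $L^2$. Hence $\ell=-(I+\mathcal K_1)^{-1}\mathcal K_2\ell\in L^2$. But $\mathcal K$ is skew-adjoint on $L^2$, because $\bO^\dagger=-\bO$. So $\ell=0$.
\end{proof}

The Marchenko equation for $K^\dn$ is the same statement for the reflected potential.

\subsection{Time evolution of the scattering data}\label{sub:time}

Call a $C^2$ solution of \eqref{HF} \emph{regular} if it satisfies Assumption \ref{HP} at each time, and if $\bm\to\be_3$ and $\bm_x\to0$ as $|x|\to\infty$, locally uniformly in $t$.

\begin{proposition}\label{pr:time}
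Along a regular solution $\tau$ is constant, while $\varrho$ and the $b_j$ are multiplied by $e^{4i\zl^2t}$.
\end{proposition}

\begin{proof}
Let $\Pi(x,t,\zl)$ solve the second equation in \eqref{Lax}, with $\Pi(x,0,\zl)=I$. Then $\det\Pi=1$, and $\Pi\to e^{2i\zl^2t\sigma_3}$ as $|x|\to\infty$. By compatibility, $\Pi$ maps solutions of the first equation at time $0$ to solutions at time $t$. Uniqueness of the Jost solutions gives
\[
\Pi\psi|_{0}=e^{2i\zl^2t}\psi|_t,\qquad \Pi\phi|_{0}=e^{-2i\zl^2t}\phi|_t,\qquad \Pi\overline\psi|_{0}=e^{-2i\zl^2t}\overline\psi|_t .
\]
Now apply $\Pi$ to \eqref{trans} and \eqref{bj}.
\end{proof}

For simple zeros we get $c_{j0}(t)=e^{-4ia_j^2t}c_{j0}(0)$, as in \cite{DLSMV}. The time part of the Lax pair and the exponent in the evolution of $R$ are printed there with the opposite sign, which corresponds to $\bm_t=-\bm\wedge\bm_{xx}$. The soliton formula there is not affected.

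\subsection{Gauge transformation}

The gauge equivalence of \cite{ZT} is not used in this paper, but it follows at once. The constant term of \eqref{Vol} gives $h'=\frac12M'h$, so $H'=\frac12M'H\sigma_3$. Since $M'$ anticommutes with $M$, the integrable skew-Hermitian matrix $H^{-1}H'$ is off-diagonal. Thus $Z=H^{-1}\Psi$ is the Jost matrix of the Zakharov--Shabat system $Z'=(i\zl\sigma_3-H^{-1}H')Z$, and \eqref{MH} reads $M=Z(x,0)^{-1}\sigma_3Z(x,0)$. The same applies to $\Phi$ and $H^\dn$.

\section{Matrix triplet method}\label{sec:3}

Let $A$ be an $n\times n$ matrix, $n\ge1$, whose eigenvalues have positive real parts. Let $B$ be a column and $C$ a row of length $n$. The matrices
\[
N=\int_0^\infty e^{-sA}BB^\dagger e^{-sA^\dagger}ds,\qquad Q=\int_0^\infty e^{-sA^\dagger}C^\dagger Ce^{-sA}ds
\]
satisfy $AN+NA^\dagger=BB^\dagger$ and $A^\dagger Q+QA=C^\dagger C$. We call $(A,B,C)$ \emph{minimal} if $N,Q>0$.

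Using Jordan blocks, every nonzero function of the form \eqref{Od} can be written as $Ce^{-sA}B$. A representation of least order is minimal. Otherwise one could divide out $\ker Q$, which is $A$-invariant and annihilated by $C$, or restrict to the range of $N$, which is $A$-invariant and contains $B$.

Define
\[
\CA=\begin{pmatrix}A&0\\0&A^\dagger\end{pmatrix},\quad
\CB=\begin{pmatrix}0&B\\-C^\dagger&0\end{pmatrix},\quad
\CC=\begin{pmatrix}C&0\\0&B^\dagger\end{pmatrix},\quad
\CP=\begin{pmatrix}0&N\\-Q&0\end{pmatrix},
\]
and let $\Sigma=\diag(I_n,-I_n)$. With $E=e^{2xA+4itA^2}$ and $\zl\in\R$, put
\begin{equation}\label{G}
\Gamma=\diag(E,E^\dagger)+\CP,\qquad G_\zl=I-\CC\,\Gamma^{-1}(\CA+i\zl\Sigma)^{-1}\CB,\qquad G=G_0 .
\end{equation}
The matrix $\Gamma$ is always invertible. Indeed, $\det\Gamma=|\det E|^2\det\big(I+(E^\dagger)^{-1}QE^{-1}N\big)$, and a product of two positive matrices has positive eigenvalues.

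Replacing $C$ by $Ce^{-4itA^2}$ preserves minimality. It turns $\CC$, $\CB$ and $\Gamma(x,0)$ into $\CC D_1$, $D_2\CB$ and $D_2\Gamma(x,t)D_1$, where $D_1=\diag(e^{-4itA^2},I)$ and $D_2=\diag(I,e^{4it(A^\dagger)^2})$. Hence
\begin{equation}\label{shift}
G_\zl(x,t)\ \text{for }(A,B,C)\quad\text{equals}\quad G_\zl(x,0)\ \text{for }(A,B,Ce^{-4itA^2}).
\end{equation}
In particular, $G-I$ is exactly the matrix $\tilde L(x;t)$ in the solution formula of \cite{DLSMV}.

\begin{theorem}\label{th:main}
\begin{itemize}
\item[(a)] For every minimal triplet, $G\in SU(2)$, and
\begin{equation}\label{formula}
\bm\cdot\bs=G^\dagger\sigma_3G,\quad\text{that is,}\quad m_1+im_2=-2G_{11}G_{21},\quad m_3=2|G_{11}|^2-1,
\end{equation}
defines a smooth regular solution of \eqref{HF} on $\R^2$. Both $\bm-\be_3$ and $\bm_x$ decay exponentially in $x$.
\item[(b)] This solution has $\Psi=G^{-1}G_\zl e^{i\zl x\sigma_3}$ and
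\[
\varrho=0,\qquad \tau(\zl)=\frac{\det(I+i\zl A^{-1})}{\det(I-i\zl(A^\dagger)^{-1})},\qquad \Omega(s;t)=Ce^{-4itA^2}e^{-sA}B .
\]
\item[(c)] Every potential $\bm\not\equiv\be_3$ that satisfies Assumption \ref{HP} and has $\varrho=0$ is given by \eqref{formula} at $t=0$, for some minimal triplet. Every regular solution with this initial value is given by \eqref{formula} at all times.
\end{itemize}
\end{theorem}

Our $\tau$ satisfies $\tau(0)=1$. The expression for $\tau$ in \cite[Section 3.2]{DLSMV} differs by a constant phase, because the factor $H^\up(-\infty)$ is omitted there.

\subsection{Explicit soliton solutions}\label{sub:sol}

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
Put
\[
J=\Sigma\CA=\diag(A,-A^\dagger),\qquad Y=\Gamma^{-1}J\Gamma,\qquad S=Y\Sigma Y^{-1}.
\]

\emph{The involution $S$ solves \eqref{HFM}.} From \eqref{G} we read off $\Gamma_x=J\Sigma\Gamma+J\Gamma\Sigma$ and $\Gamma_t=2iJ\Gamma_x$. Since $\Gamma^{-1}J\Sigma\Gamma$ commutes with $Y$,
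\[
Y_x=[Y,\Gamma^{-1}\Gamma_x]=Y[Y,\Sigma],\qquad Y_t=2iYY_x .
\]
As $Y\Sigma=SY$, we get $Y_xY^{-1}=[Y,S]$. This matrix anticommutes with $S$, and $S_x=[Y_xY^{-1},S]$. Therefore
\begin{equation}\label{three}
(Y^{-1})_x=\Sigma-S,\qquad (Y^{-1})_t=-2i[Y,S],\qquad SS_x=-2[Y,S].
\end{equation}
It follows that $S_t=-(Y^{-1})_{tx}=-i(SS_x)_x$.

\emph{Passage to $2\times2$ matrices.} The map $\CC:\C^{2n}\to\C^2$ is onto. So if $X$ preserves $\ker\CC$, there is a unique $2\times2$ matrix $X^\flat$ with $\CC X=X^\flat\CC$. The map $X\mapsto X^\flat$ is an algebra homomorphism, and so respects inverses, limits and derivatives. We have $\Sigma^\flat=\sigma_3$. Also $(I+U\CC)^\flat=I+\CC U$ for any $2n\times2$ matrix $U$, and these two matrices have the same determinant.

The equations for $N$ and $Q$ say that $J\Gamma-\Gamma J=\Sigma\CB\CC$, that is, $Y=J+\Gamma^{-1}\Sigma\CB\CC$. Consequently
\begin{equation}\label{comm}
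X_\zl:=(Y+i\zl)^{-1}(J+i\zl)=I-\Gamma^{-1}(\CA+i\zl\Sigma)^{-1}\CB\CC,\qquad G_\zl=X_\zl^\flat .
\end{equation}
Thus $G$ is induced by the commutator $X_0=\Gamma^{-1}J^{-1}\Gamma J$, and $\det G=1$. Since $J$ is constant, the matrix
\[
M:=G^{-1}\sigma_3G=(J^{-1}SJ)^\flat
\]
solves \eqref{HFM}.

\emph{Unitarity.} Let $\Theta=\left(\begin{smallmatrix}0&I_n\\I_n&0\end{smallmatrix}\right)$. By inspection, $\Gamma^\dagger=\Theta\Gamma\Theta$, $J^\dagger=-\Theta J\Theta$ and $\Sigma\CB=\Theta\CC^\dagger$. Hence $G=I-\CC\Gamma^{-1}J^{-1}\Theta\CC^\dagger$, and
\[
G^\dagger=I+\CC J^{-1}\Gamma^{-1}\Theta\CC^\dagger=(J^{-1}Y)^\flat=G^{-1}.
\]
So $G\in SU(2)$, and $M=\bm\cdot\bs$ with $\bm\in\mathbb S^2$.

\emph{Boundary conditions.} As $x\to+\infty$ we have $\Gamma^{-1}\to0$, so $Y\to J$. As $x\to-\infty$ we have $\Gamma\to\CP$, which is invertible by minimality, so
\begin{equation}\label{Yminus}
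Y\to\CP^{-1}J\CP=\diag(-Q^{-1}A^\dagger Q,\;N^{-1}AN).
\end{equation}
Both limits are approached exponentially fast, locally uniformly in $t$, and both commute with $\Sigma$. Hence $S\to\Sigma$ and, by \eqref{three}, $S_x\to0$ in the same manner.
\end{proof}

\subsection{Jost solutions and completeness}

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
By \eqref{shift} we may take $t=0$. Let $F=(I+i\zl Y^{-1})^{-1}$. Since $Y^{-1}S=\Sigma Y^{-1}$, we have $S-\Sigma=F^{-1}S-\Sigma F^{-1}$. So \eqref{three} gives
\[
F_x=i\zl F(S-\Sigma)F=i\zl(SF-F\Sigma).
\]
Now $G^{-1}G_\zl=\big(J^{-1}F(J+i\zl)\big)^\flat$, and $J$ commutes with $\Sigma$. Hence $G^{-1}G_\zl e^{i\zl x\sigma_3}$ solves $V'=i\zl MV$. As $G_\zl\to I$ at $+\infty$, this solution is $\Psi$.

By \eqref{comm} and \eqref{Yminus}, the limit of $X_\zl$ at $-\infty$ is block diagonal. So $G^{-1}G_\zl$ has a diagonal limit there, which must be the matrix in \eqref{trans}. This proves $\varrho=0$. The upper left block of $X_\zl$ has the form $I+vC$, and its determinant is $1+Cv=(G_\zl)_{11}$. By \eqref{Yminus} this tends to $\det(A+i\zl)/\det(i\zl-A^\dagger)$. Dividing by the value at $\zl=0$ gives $\tau$.

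It remains to identify $\Omega$. Put
\[
L_0(x,y)=-\CC\,\Gamma^{-1}e^{(x-y)\CA}\CB,\qquad \bO_0(s)=\CC e^{-s\CA}\CB .
\]
Since $\CB\sigma_3=-\Sigma\CB$, we have $G_\zl=I+\int_0^\infty L_0(x,x+s)e^{i\zl s\sigma_3}ds$. Comparison with Theorem \ref{th:Jost} shows that $H=G^{-1}$ and $L=L_0$. Next, $\CP=\int_0^\infty e^{-s\CA}\CB\CC e^{-s\CA}ds$. So with $L_0$ and $\bO_0$ inserted, the left side of \eqref{MarL} is
\[
\CC\big(-\Gamma^{-1}e^{2x\CA}+I-\Gamma^{-1}\CP\big)e^{-(x+y)\CA}\CB=0 .
\]
Thus $L_0$ solves \eqref{MarL} with both $\bO$ and $\bO_0$. The difference $\delta=\bO-\bO_0$ is a decaying exponential polynomial, and it satisfies
\[
\sup_{s>2x}\|\delta(s)\|\le\|L_0(x,\cdot)\|_{L^1(x,\infty)}\,\sup_{s>2x}\|\delta(s)\| .
\]
For large $x$ the first factor on the right is less than one. So $\delta$ vanishes on a half-line, and hence everywhere. The upper right entry of $\bO_0$ is $Ce^{-sA}B$.
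\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(c)]
If $\varrho=0$, then $|\tau|=1$ on $\R$, so Theorem \ref{th:Mar} applies and $\Omega=\Omega_d$ determines $\bm$. If $\Omega=0$, then $L=0$ and $\bm\equiv\be_3$. Otherwise $\Omega(s)=Ce^{-sA}B$ for a minimal triplet. By (b), the potential \eqref{formula} at $t=0$ has the same kernel, so it equals $\bm$. By Proposition \ref{pr:time}, two regular solutions with the same initial value have the same kernel at every time. By Theorem \ref{th:Mar} they coincide.
\end{proof}

\section{Classes of soliton solutions}\label{sec:4}

By Theorem \ref{th:main}(b), the zeros of $\tau$ are the eigenvalues of $iA$, with their algebraic multiplicities. A diagonal $A$ therefore gives multi-soliton solutions, including the breather-like ones, and Jordan blocks give multipoles. For $n=1$, take $A=p+iq$, $B=1$ and $|C|=2pe^{2px_0}$. Then $G_{21}=EC^*/(A^*\det\Gamma)$, and
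\[
m_3=1-2|G_{21}|^2=1-\frac{2p^2}{p^2+q^2}\,\mathrm{sech}^2\big(2p(x-4qt-x_0)\big).
\]
The stationary soliton, $q=0$, reaches $m_3=-1$. It is obtained in \cite{DLSMV} as a limit of moving solitons, whereas here it is covered directly. A detailed description of the other classes is given in \cite[Section 4]{DLSMV}.

\section{Conclusions}

The direct problem for \eqref{HF} reduces to the single equation \eqref{Vol}. The soliton formula reduces to the three identities \eqref{three} and the commutator \eqref{comm}. As in \cite{DLSMV}, the Marchenko equation is derived in the absence of spectral singularities, and the existence of solutions for general initial data with reflection is not addressed. Neither restriction affects Theorem \ref{th:main}.

\end{document}
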